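# A local uniform position theorem and the classification of local monodromy groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edwards and Hauenstein showed that a generic linear projection of a complex analytic germ has a well-defined local monodromy group, whose orbits correspond to the local irreducible components. We determine which groups arise. For an irreducible germ whose tangent cone is not a linear space, the group is the full symmetric group, with no hypothesis on the singularities. This is sharp: when the tangent cone is linear, every transitive permutation group occurs, already for algebraic surfaces in $\mathbb C^3$. For reducible germs, components with different tangent cones have independent monodromy up to an abelian quotient.

## 1. Introduction

Let $(V,0)\subset(\mathbb C^N,0)$ be a reduced analytic germ of pure dimension $d\ge1$ and multiplicity $m$. Write $C(V)$ for its tangent cone, regarded as a set. A linear map $\pi:\mathbb C^N\to\mathbb C^d$ is *transversal* if $\ker\pi\cap C(V)=\{0\}$. It then makes $V$ an $m$-sheeted branched covering of a small ball. The monodromy group of this covering, over a sufficiently small ball, is the *local monodromy group* $G_\pi(V)\le S_m$.

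### Previous results

The main theorem of Edwards and Hauenstein [EH] says that the local monodromy action is well defined for $\pi$ in a Zariski open set, and has one orbit for each irreducible component of the germ. It also says that this action is a sub-action of the global one and can be computed numerically. We write $G(V)$ for the generic group. For an irreducible germ, their theorem says that $G(V)$ is transitive.

More is known globally. By the uniform position principle of Castelnuovo and Harris [H], a generic finite projection of an irreducible projective variety has full symmetric monodromy. Refinements appear in [PS, CCM, LZ]. This settles the local question for cones.

The classical argument with transpositions also gives $G(V)=S_m$ for normal germs, and more generally for irreducible germs whose normalization is an immersion in codimension one. I regard that case as folklore. Other local work treats particular finite maps of smooth surfaces [K], or the monodromy along single arcs [MP]. I know of no result describing $G(V)$ for arbitrary germs.

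### New results

**Theorem A (local uniform position).** *If $V$ is irreducible and $C(V)$ is not a linear subspace, then $G_\pi(V)=S_m$ for all $\pi$ in a dense Zariski open set.*

The tangent cone may be reducible and may carry multiplicities, and $V$ may have arbitrary singularities in codimension one. The classical principle is the special case in which $V$ is a cone.

For the classification, divide irreducible germs into three types.

* **Type I:** $C(V)$ is not linear.
* **Type II:** $C(V)$ is linear, but the tangent spaces $T_pV$ have no limit as $p\to0$ in $V_{\rm reg}$.
* **Type III:** the spaces $T_pV$ have a limit. This forces $C(V)$ to be linear (Lemma 6).

**Theorem B (classification).** *Fix $d\ge2$ and $m\ge2$. The groups $G(V)\le S_m$ of irreducible $d$-dimensional germs of multiplicity $m$ are exactly the following.*

| Type | Groups that occur |
|---|---|
| I | $S_m$ |
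| II | all wreath products $S_k\wr H$ with $k\ge2$, $k\mid m$, and $H\le S_{m/k}$ transitive |
| III | all transitive subgroups of $S_m$ |

*Every entry is realized by an algebraic hypersurface in $\mathbb C^{d+1}$.*

The groups in the second row are precisely the transitive groups that contain a transposition.

**Theorem C (arbitrary germs).** *Let $V$ have irreducible components $V_i$ of multiplicities $m_i$. Let $I$ be the set of $i$ such that $V_i$ has type I or the normalization of $V_i$ is an immersion in codimension one. For a $d$-plane $L$, let $V_L$ be the union of the $V_i$ with $i\notin I$ and $C(V_i)=L$.*

*For $\pi$ in a dense Zariski open set, the permutation group $G_\pi(V)$ is independent of $\pi$ and its orbits correspond to the $V_i$. Moreover, with $G_L=G_\pi(V_L)$,*
$$\prod_{i\in I}S_{m_i}\times\prod_L[G_L,G_L]\ \le\ G_\pi(V)\ \le\ \prod_{i\in I}S_{m_i}\times\prod_L G_L .$$

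These theorems strengthen the structural conclusion of [EH] from the orbits to the group itself. We do not propose a new numerical algorithm, and the proofs do not use the results of [EH].

The usual global proof of double transitivity cannot be localized, since by Theorem B its conclusion is false for some germs. We instead differentiate the barycentres and centred symmetric functions of blocks of sheets. Using traces over subsets of a fibre was suggested by the trace test [SVW].

## 2. Preliminaries

We use the following standard facts.

**(F1)** The cone $C(V)$ has pure dimension $d$, and a transversal projection has degree equal to the multiplicity. Every vector of $C(V)$ is a limit of tangent vectors at smooth points tending to $0$ [C].

**(F2)** On a normal space, holomorphic functions extend across analytic sets of codimension at least two. Locally bounded ones extend across any nowhere dense analytic set. A finite unbranched covering of the complement of a proper analytic subset of a ball extends, uniquely and functorially, to a normal branched covering [GR].

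**(F3)** An analytic set has an analytic Whitney stratification compatible with finitely many given closed analytic subsets. Along each stratum, the stratified set is locally topologically trivial over any smooth retraction onto that stratum [W, M].

**(F4)** Let $\Delta$ be a hypersurface germ in $(\mathbb C^d,0)$. For general $v\in\mathbb C^d$ and every sufficiently small ball $B$, there is a line $\mathcal L$ parallel to $v$ such that $\pi_1((\mathcal L\cap B)\setminus\Delta)\to\pi_1(B\setminus\Delta)$ is onto [HL, Thm. 0.2.1, applied repeatedly]. After a small translation, $\mathcal L\cap B$ meets $\Delta$ transversally in finitely many smooth points.

**Notation.** Given a transversal $\pi$, choose a representative of $V$ that is finite over a small ball $B$ and has only the point $0$ over $0$. Choose a hypersurface $\Delta\subset B$ outside which $\pi$ is unbranched. We may assume that every component of $\Delta$ contains $0$.

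Let $\nu:X\to V$ be the normalization, and put $f=\pi\nu$. Each $V_i$ corresponds to a connected component $X_i$ of $X$ with one point over $0$. Since $X_i\setminus f^{-1}(\Delta)$ is connected, the orbits of $G_\pi(V)$ are the sets of sheets of the $V_i$.

A *meridian* is a small loop around a smooth point of $\Delta$, joined to the base point by any path. We use the same word for the permutation it induces. Meridians generate $G_\pi(V)$.

Let $x=(x_1,\dots,x_d)$ be the coordinates on $B$. The derivations $\partial_i=\partial/\partial x_i$ act on meromorphic functions on any branched covering of $B$.

Near a smooth point $b\in\Delta$, choose coordinates $(s,h)$ with $s\in\mathbb C^{d-1}$ and $\Delta=\{h=0\}$. By (F2), at each $q\in f^{-1}(b)$ the space $X$ has coordinates $(s,w)$ with $h=w^e$. The integer $e$ is the ramification index. These indices are the cycle lengths of the meridian.

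Call a prime divisor of $X$ *polar* if some $\partial_i\nu$ has a pole along it. A point $q$ as above with $e\ge2$ is *polar* if $\{w=0\}$ is polar, and *cuspidal* otherwise. Since $\partial\nu/\partial w=ew^{e-1}\partial\nu/\partial h$, at a cuspidal point we have
$$\nu(s,w)=\nu(s,0)+h\cdot(\text{a holomorphic map}).\tag{1}$$
In particular, $\nu$ is not an immersion at any point of $\{w=0\}$.

## 3. Generic projections

Let $\Pi=\operatorname{Hom}(\mathbb C^N,\mathbb C^d)$.

**Lemma 1.** *There is a dense Zariski open set $U\subset\Pi$ of transversal maps on which the groups $G_\pi(V)$ are all conjugate. The conjugating bijections can be chosen to match the sheets of each $V_i$.*

*Proof.* We may assume $m\ge2$. The group depends only on $E=\ker\pi$, a point of a Grassmannian $\mathrm{Gr}$. Fix a representative of $V$ and put
$$Z=\{(E,p_1,\dots,p_m)\in \mathrm{Gr}\times V^m:\ p_j-p_1\in E\text{ for all }j\}.$$
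Let $Z'\subset Z$ be the subset where two of the $p_j$ coincide. For transversal $E$, the fibre $(Z\setminus Z')_E$ near $0$ is the space of orderings of the unbranched fibres of $\pi$. Its local connected components at $0$ therefore form the $S_m$-set $S_m/G_\pi(V)$.

Take a Whitney stratification of $Z$ compatible with $Z'$, with $\mathrm{Gr}\times\{0\}$, and with the sets $\{p_j\in V_i\}$. By Chow's theorem, the dense stratum of $\mathrm{Gr}\times\{0\}$ is Zariski open. Let $U'$ be the set of transversal $E$ in this stratum. It is connected.

By (F3), the projection $Z\to\mathrm{Gr}$ is locally trivial, as a stratified map, near each $(E,0)$ with $E\in U'$. Hence the local components of $Z\setminus Z'$ at these points form a covering space of $U'$. Inclusion identifies its fibre over $E$ with the set of local components of $(Z\setminus Z')_E$.

The covering and this identification are both defined by inclusions, so they are $S_m$-equivariant. Thus the $S_m$-set $S_m/G_\pi(V)$ is constant on $U'$. The trivializations preserve the conditions $p_j\in V_i$, which gives the last assertion. ∎

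**Definition.** A transversal $\pi$ is *admissible* if, for $B$ small, one of the following holds over each smooth point $b\in\Delta$.

* **(Pol)** There is exactly one ramification point of $f$. It is polar and has index $2$.
* **(Cusp)** All ramification points of $f$, if there are any, are cuspidal and have the same image $p(b)\in V$.

Admissibility depends only on $\ker\pi$, and it passes to unions of components of $V$.

**Lemma 2.** *Fix a representative of $V$ and its normalization $X$.*

(a) *A given prime divisor $R\subset X$ is non-polar for almost every $\pi\in\Pi$.*

(b) *Almost every $\pi\in\Pi$ is admissible.*

*Proof.* (a) Work in local coordinates at a general point of $R$. Let $a$ be the least order along $R$ of a $d\times d$ minor of $d\nu$. By the Cauchy–Binet formula, the Jacobian of $\pi\nu$ is a linear combination of these minors, with the maximal minors of $\pi$ as coefficients. These coefficients are linearly independent polynomials on $\Pi$. So the Jacobian has order exactly $a$ for $\pi$ outside a proper algebraic subset. By Cramer's rule, the $\partial_i\nu$ then have no pole along $R$.

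(b) We use a local form of the classical biduality argument. Let $S_0=V_{\rm reg}$, and let $S_1$ be the set of points at which $\operatorname{Sing}V$ is a manifold of dimension $d-1$. Put
$$A_j=\{(\pi,p)\in\Pi\times S_j:\ \operatorname{rank}(\pi|T_pS_j)=d-1\},\qquad j=0,1.$$
For fixed $p$, the restriction map $\Pi\to\operatorname{Hom}(T_pS_j,\mathbb C^d)$ is onto. Therefore $A_0$ is a smooth hypersurface along which $J=\det(\pi|T_pV)$ vanishes simply, and $A_1$ is open in $\Pi\times S_1$. Both have dimension $n:=\dim\Pi+d-1$. The loci of smaller rank have dimension less than $n$.

By Sard's theorem, almost every $\pi$ is a regular value of $A_0\to\Pi$. For such $\pi$, the function $J(\pi,\cdot)$ has nonzero differential at each point of the fibre of $A_0$. The ramification index there is consequently $2$.

Let $A\subset A_0\sqcup A_1$ be the open subset where $p$ is isolated in $V\cap\pi^{-1}(\pi(p))$. The map
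$$\Phi:A\to\Pi\times\mathbb C^d,\qquad(\pi,p)\mapsto(\pi,\pi(p)),$$
has discrete fibres. At $(\pi,p)\in A$, let $\xi\ne0$ be a linear form that kills $\pi(T_pS_j)$. The image of $d\Phi$ lies in the $n$-dimensional space
$$\mathcal H(\pi,p)=\{(\dot\pi,\dot x):\ \xi(\dot x)=\xi(\dot\pi(p))\}.$$
This space determines $\xi$ up to a scalar, by setting $\dot\pi=0$. It then determines $p$, because $\dot\pi$ is arbitrary.

Now consider
$$W=\{(\pi,p,p'):\ (\pi,p),(\pi,p')\in A,\ p\ne p',\ \pi(p)=\pi(p')\}.$$
Its map to $\Pi\times\mathbb C^d$ has discrete fibres, so it is an immersion at a general point of each component. If a component had dimension at least $n$, the image of its tangent space would equal both $\mathcal H(\pi,p)$ and $\mathcal H(\pi,p')$. This would force $p=p'$. Hence $\dim W<n$.

By Sard's theorem again, for almost every $\pi$ the fibres of $W$ and of the smaller-rank loci have dimension at most $d-2$. By (a), we may also assume that no polar divisor lies over $\operatorname{Sing}V$. Fix a transversal $\pi$ with all these properties. Remove from $\Delta_{\rm reg}$ the images of the following sets, each of dimension at most $d-2$:

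* the fibres just mentioned;
* the set $\operatorname{Sing}V\setminus S_1$;
* the intersections of the polar divisors with $\nu^{-1}(\operatorname{Sing}V)$.

A dense set of points $b$ remains. Over such a $b$, every ramification point $q$ satisfies $(\pi,\nu(q))\in A$. Since $b$ avoids the image of $W$, all of them have the same image $p$.

If $p$ is smooth, there is only one ramification point. It has index $2$, and it is polar because $\nu$ is an immersion there. If $p$ is singular, all ramification points are cuspidal. So (Pol) or (Cusp) holds on a dense subset of $\Delta_{\rm reg}$. By the local form $h=w^e$ and continuity, one of them holds at every point of $\Delta_{\rm reg}$. ∎

By Lemmas 1 and 2, **it suffices to prove the assertions about $G(V)$ for admissible $\pi$.** From now on $\pi$ is admissible and $G=G_\pi(V)$.

## 4. Blocks and their symmetric functions

Let $P(V)\le G$ be generated by all *polar meridians*, meaning those at points satisfying (Pol). It does not change when $B$ is shrunk. It is a normal subgroup generated by transpositions, so it is the product of the symmetric groups of its orbits. We call these orbits *blocks*. The group $G$ permutes the blocks, and the kernel of this action is $P(V)$.

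A polar meridian moves sheets of only one component. Hence
$$P(V)=\prod_iP(V_i).\tag{2}$$

In the rest of this section and in §5, $V$ is irreducible. There are then $r$ blocks of a common size $k$, with $m=kr$. Let $H\le S_r$ be the transitive group induced on the blocks. Since $G\le S_k\wr S_r$ contains the base group $S_k^r$,
$$G=S_k\wr H.\tag{3}$$
This piece of group theory is standard; see [BBBY, §2].

By (F2), the action on blocks defines a normal branched covering $g:Y\to B$ of degree $r$ through which $f$ factors. We call it the *block covering*. It has one point over $0$, also written $0$, and every ramification divisor of $g$ contains this point.

Fix a linear form $z$ on $\mathbb C^N$. A point $y\in Y$ over $B\setminus\Delta$ is a block $\{p_1,\dots,p_k\}\subset V$. Define $\tau,c_1,\dots,c_k$ by
$$\tau(y)=\frac1k\sum_{a=1}^k z(p_a),\qquad \prod_{a=1}^k\bigl(T-(z(p_a)-\tau(y))\bigr)=T^k+\sum_{j=1}^kc_j(y)\,T^{k-j}.$$
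These functions are locally bounded, so they extend holomorphically to $Y$. They vanish at $0$.

Differentiation on a branched covering usually creates poles. The next lemma shows that these particular functions can be differentiated without doing so.

**Lemma 3.**

(a) *Each $\partial_i\tau$ is holomorphic on $Y$.*

(b) *For $|\alpha|\le j$, the function $\partial^\alpha c_j$ is holomorphic on $Y$. Along a ramification divisor of $g$ of index $e$, it vanishes to order at least $(j-|\alpha|)e$.*

(c) *If $y$ is a ramification point of $g$ over a smooth point $b\in\Delta$, then $b$ satisfies (Cusp) and $\tau(y)=z(p(b))$.*

*Proof.* By normality we may ignore the points over $\operatorname{Sing}\Delta$. Where $g$ is unramified there is nothing to prove. So let $y$ have index $e\ge2$ and lie over a smooth point $b\in\Delta$. Take coordinates $(s,\theta)$ at $y$ with $h=\theta^e$.

Polar meridians fix all blocks, so $b$ satisfies (Cusp). Every point of $X$ over $y$ has index divisible by $e$, and is therefore a cuspidal ramification point. Apply (Cusp) at all points of $\Delta$ near $b$. It shows that the map $s\mapsto\nu(s,0)$ in (1) is the same for all points of $X$ over $y$. Put $\zeta(s)=z(\nu(s,0))$.

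By (1), every point $p_a$ of a block near $y$ satisfies $z(p_a)=\zeta(s)+O(|h|)$. Therefore
$$\tau-\zeta(s)\in h\,\mathcal O_{Y,y},\qquad c_j\in h^j\mathcal O_{Y,y}.$$
The first relation gives (c).

The operators $\partial/\partial s_l$ and $h\,\partial/\partial h=(\theta/e)\,\partial/\partial\theta$ preserve $\mathcal O_{Y,y}$. Each $\partial_i$ is a combination of the $\partial/\partial s_l$ and $\partial/\partial h$ with holomorphic coefficients. Hence
$$\partial_i(h^n\mathcal O_{Y,y})\subset h^{n-1}\mathcal O_{Y,y}\qquad(n\ge1).$$
Since $\zeta$ is a holomorphic function on the base, (a) and (b) follow. ∎

In the estimates below, $x=g(y)$ and $y\to0$.

**Lemma 4.** *Suppose that $\varphi$ and all $\partial_i\varphi$ are holomorphic on $Y$, and that $\varphi(0)=0$. If $n\ge0$ and $\partial_i\varphi=o(|x|^n)$ for all $i$, then $\varphi=o(|x|^{n+1})$. Without the growth hypothesis,*
$$\varphi=\sum_i(\partial_i\varphi)(0)\,x_i+o(|x|).$$

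*Proof.* For $x$ outside a set of measure zero, the segment $(0,x]$ misses $\Delta$. Lift it to $Y$, ending at $y$. The lift tends to $0$ at its other end. Integrating $d\varphi=\sum\partial_i\varphi\,dx_i$ along it gives the estimate uniformly on a dense set of $y$, and hence everywhere by continuity. For the last formula, apply the case $n=0$ to $\varphi-\sum_i(\partial_i\varphi)(0)x_i$. ∎

## 5. Proof of Theorem A

By (3), Theorem A follows from the next proposition.

**Proposition 5.** *If $r\ge2$, then $C(V)$ is a linear subspace.*

*Proof.* We show that for every linear form $z$ on $\mathbb C^N$,
$$z=(\text{a linear form in }x)+o(|x|)\quad\text{on }V.\tag{4}$$
By Lemmas 3(a) and 4, $\tau$ has such an expansion. It remains to find one for $z-\tau$.

Since $r\ge2$ and $G$ is transitive, some meridian moves a block. So $g$ has a ramification divisor, and this divisor contains $0$. Lemma 3(b) gives
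$$(\partial^\alpha c_j)(0)=0\qquad\text{for }|\alpha|<j.\tag{5}$$

**Case 1: $(\partial^\alpha c_j)(0)=0$ for all $j$ and all $|\alpha|=j$.**

Apply Lemma 4 successively to the derivatives of $c_j$ of orders $j-1,\dots,0$, using (5). This gives $c_j=o(|x|^j)$. The roots of $T^k+\sum c_jT^{k-j}$ have modulus at most $2\max_j|c_j|^{1/j}$. Hence $z-\tau=o(|x|)$.

**Case 2: $(\partial^\alpha c_j)(0)\neq0$ for some $j$ and some $|\alpha|=j$.**

The homogeneous polynomial $v\mapsto\bigl((\sum v_i\partial_i)^jc_j\bigr)(0)$ is then nonzero. After a linear change of the coordinates $x$, we may assume $(\partial_d^jc_j)(0)\ne0$. Put
$$u=\partial_d^{\,j-1}c_j.$$
By Lemma 3(b), $u$ vanishes on every ramification divisor of $g$ and has holomorphic first derivatives. Moreover, $\partial_du$ is a unit at $0$. By Lemma 4,
$$u=\lambda(x)+o(|x|),$$
where $\lambda$ is a linear form with nonzero $x_d$-coefficient.

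It follows that the map germ
$$g'=(x_1,\dots,x_{d-1},u):(Y,0)\to(\mathbb C^d,0)$$
satisfies $|g'|\ge c|x|$ for some $c>0$. So $g'$ is finite. We also have
$$dx_1\wedge\dots\wedge dx_{d-1}\wedge du=(\partial_du)\,dx_1\wedge\dots\wedge dx_d .$$
The order of the Jacobian along a prime divisor is the ramification index minus one. Thus, near $0$, the maps $g$ and $g'$ have the same ramification divisors with the same indices. All these divisors lie in $\{u=0\}$.

Consequently $g'$ is unbranched outside the union of the last coordinate hyperplane and $g'(\operatorname{Sing}Y)$. The latter set has codimension at least two. The complement of this union in a small ball has fundamental group $\mathbb Z$. Since $(Y,0)$ is normal and irreducible, (F2) identifies $g'$ with a standard cyclic covering. In other words, $Y$ is smooth at $0$, with coordinates $(x_1,\dots,x_{d-1},\theta)$ in which $u=\theta^e$.

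So the only ramification divisor of $g$ near $0$ is $\{\theta=0\}$, and its index is $e$. By Lemma 3(b), each $c_l$ vanishes to order at least $le$ along it. Hence $c_l/u^l$ is holomorphic for every $l$.

The meromorphic function $\omega=(z-\tau)/u$ on $X$ satisfies
$$\omega^k+\sum_{l=1}^k\frac{c_l}{u^l}\,\omega^{k-l}=0.$$
It is therefore bounded near $0$, and holomorphic because $X$ is normal. As $V$ is irreducible, $X$ has a single point over $0$. Thus $\omega=\omega(0)+o(1)$ on all sheets, and
$$z-\tau=\omega(0)\lambda(x)+o(|x|).$$

This proves (4) in both cases. Applying (4) to the $N$ coordinate functions gives a linear map $\Lambda:\mathbb C^d\to\mathbb C^N$ with
$$p=\Lambda\pi(p)+o(|p|)\qquad(p\in V).$$
Hence $C(V)\subset\Lambda(\mathbb C^d)$. Since $\dim C(V)=d$, equality holds. ∎

## 6. Proof of Theorem B

### The restrictions

**Lemma 6.** *An irreducible germ has type III if and only if $k=1$. In that case $C(V)$ is linear.*

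*Proof.* Over $B\setminus\Delta$, the vectors $\partial_i\nu$ form the basis of $T_pV$ that $\pi$ maps to the standard basis of $\mathbb C^d$.

Suppose $k=1$. Then there are no polar divisors, so the $\partial_i\nu$ are holomorphic on $X$. Their values at $0$ still map to the standard basis, so they are independent. Hence $T_pV$ converges to their span.

Conversely, suppose $T_pV\to T$. By (F1), $C(V)\subset T$, and so $C(V)=T$. Then $\pi|T$ is invertible, so the $\partial_i\nu$ are bounded near $0$. There are therefore no polar divisors, and $k=1$. ∎

Theorem A, Lemma 6 and (3) show that $G(V)$ lies in the stated row of the table.

### The realizations

Type I is realized by the cone $x_1^m+x_2^m+z^m=0$ in $\mathbb C^{d+1}$.

Now let $k\ge1$ and let $H\le S_r$ be transitive. We construct an irreducible hypersurface germ with linear tangent cone, whose blocks have size $k$ and whose group on blocks is $H$. By (3) its group is $S_k\wr H$. By Lemma 6 it has type III if $k=1$ and type II if $k\ge2$.

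**Construction.** Choose generators $\sigma_1,\dots,\sigma_n$ of $H$, with $n\ge1$ and product $1$. Choose pairwise non-proportional nonzero linear forms $\ell_0,\ell_1,\dots,\ell_n$ in $x_1,x_2$. Put
$$\delta=\ell_1\cdots\ell_n,\qquad M=\mathbb C^d\setminus\{\delta=0\}.$$
The map $x\mapsto[x_1:x_2]$ is a fibration of $M$, with connected fibres, over $\mathbb P^1$ minus $n$ points. By Riemann's existence theorem and pullback, the $\sigma_j$ define an algebraic $r$-sheeted covering of $M$ with monodromy $H$. Extend it to a normal variety $Y_0$ finite over $\mathbb C^d$.

For each ball $B$ about $0$, the inclusion $M\cap B\subset M$ is a homotopy equivalence. So $Y_0$ has one point over $0$. Choose a regular function $\eta$ on $Y_0$ that vanishes at this point and separates the points of a general fibre.

Let $X$ be the normalization of $\{w^k=\ell_0\}\subset Y_0\times\mathbb C$. A meridian of $\{\ell_0=0\}$ fixes each sheet of $Y_0$ and cyclically permutes the $k$ sheets of $X$ above it. Hence $X$ also has one point over $0$. Define
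$$z=\delta^2w(1+\eta),\qquad\nu=(x,z):X\to\mathbb C^{d+1},\qquad V=\nu(X).$$

The function $z$ separates the points of a general fibre near $0$. Indeed, if $w(1+\eta(y))=w'(1+\eta(y'))$, then $w/w'$ is a $k$-th root of unity close to $1$. So $w=w'$, and then $y=y'$.

Thus $V$ is an algebraic hypersurface, irreducible at $0$, with normalization $\nu$. Since $z=o(|x|)$, its tangent cone is $\{z=0\}$ and its multiplicity is $kr$.

Near $0$, the map $\nu$ is an immersion on $X^\circ=X\setminus\{\delta=0\}$. Where $w\ne0$, the functions $x$ are local coordinates. Where $w=0$, local coordinates are given by $w$ and $d-1$ linear forms in $x$, and $\partial z/\partial w=\delta^2(1+\eta)\ne0$.

**The generic projection.** Every transversal projection has the same kernel as some
$$\pi_a(x,z)=x+az,\qquad a\in\mathbb C^d.$$
By Lemmas 1 and 2, choose $a$ so that $\pi_a$ lies in $U$, is admissible, and has no polar divisor inside $\{\delta=0\}\subset X$. Put $f_t=\pi_{ta}\nu$ for $0\le t\le1$. For $1\le j\le n$,
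$$\ell_j\circ f_t=\ell_j\cdot\bigl(1+t\,\ell_j(a)\,z/\ell_j\bigr).$$
The function $z/\ell_j$ is holomorphic and vanishes at $0$. So, on a neighbourhood of $0$ independent of $t$, we have $f_t^{-1}(M)=X^\circ$. In particular $f_0,f_1:X^\circ\to M$ are homotopic there.

Say that $f_t$ *dominates* a finite connected covering $M'\to M$ if $f_t|X^\circ$ lifts to $M'$ near $0$. By homotopy lifting, $f_0$ and $f_1$ dominate the same coverings. We identify the largest one in two ways.

* For $f_0$ it is $Y_0|_M$. This covering is dominated. A meridian of $\{\ell_0=0\}$ acts trivially on any $M'$ and transitively on each fibre of $X\to Y_0$. So every lift factors through $Y_0$.

* For $f_1$ it is the block covering. Cuspidal points lie in $\{\delta=0\}$, because $\nu$ is an immersion elsewhere. So the block covering is unbranched over $M\cap B$, and it is dominated. By the choice of $a$, every polar meridian is trivial in $\pi_1(M)$. So every lift is constant on blocks.

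Hence the block covering of $\pi_a$ has degree $r$ and monodromy $H$. Its blocks have size $k$. This proves Theorem B. ∎

## 7. Proof of Theorem C

Independence of $\pi$ is Lemma 1, and the orbits were identified in §2. The upper bound on $G$ is immediate.

For $i\in I$ we have $P(V_i)=S_{m_i}$. In type I this is Proposition 5. If the normalization of $V_i$ is an immersion in codimension one, there are no cuspidal points. Then $P(V_i)=G_\pi(V_i)$ is transitive, so there is a single block.

By (2), these symmetric groups lie in $G$, so they split off as direct factors. We may therefore assume $I=\emptyset$.

Fix $L$. Write $V'=V_L$, and let $V''$ be the union of the other components, which we may assume nonempty. Let $K'\le G$ be the subgroup fixing all sheets of $V''$, and $K''\le G$ the subgroup fixing all sheets of $V'$. Put
$$\Gamma=G/K'K''\cong G_L/K'.$$
We must show that $\Gamma$ is abelian. Since $P(V')\le K'$ and $P(V'')\le K''$, we have:

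$(*)$ *An element of $G$ that fixes all blocks of $V'$, or all blocks of $V''$, is trivial in $\Gamma$.*

**Step 1: choice of a line.** Let $\Lambda_i:\mathbb C^d\to C(V_i)$ be the inverse of $\pi|C(V_i)$, and let $Y_i$ be the block covering of $V_i$. Choose a general $v\in\mathbb C^d$ and a general linear form $z$. Put $\lambda_i=z(\Lambda_iv)$. Because the tangent cones differ, there is $\varepsilon>0$ such that
$$|\lambda_i-\lambda_j|>4\varepsilon\qquad\text{whenever }V_i\subset V',\ V_j\subset V''.\tag{6}$$

On $V_i$ we have $p=\Lambda_i\pi(p)+o(|\pi(p)|)$. Hence $\tau=z(\Lambda_ix)+o(|x|)$ on $Y_i$. By Lemmas 3(a) and 4, the directional derivative $\partial_v\tau$ is holomorphic on $Y_i$ and has value $\lambda_i$ at $0$. Shrink $B$ so that $|\partial_v\tau-\lambda_i|\le\varepsilon$ on each $Y_i$.

Take a line $\mathcal L=\{b_0+tv\}$ as in (F4), and identify $\mathcal L\cap B$ with a disc $D$ in the $t$-plane. Let $t_1,\dots,t_n$ be the points of $D\cap\Delta$ whose meridians are nontrivial in $\Gamma$. We obtain a surjection
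$$\rho:\pi_1(D\setminus\{t_1,\dots,t_n\})\to\Gamma.$$
By $(*)$, each $t_a$ satisfies (Cusp). Let $p_a=p(t_a)\in V$. After multiplying $v$ by a scalar of modulus one and relabelling, we may assume $\operatorname{Re}t_1<\dots<\operatorname{Re}t_n$.

**Step 2: meridians joined by an almost straight arc commute in $\Gamma$.** For $a<b$, perturb the segment from $t_a$ to $t_b$ to an arc $\beta$ whose interior misses $\Delta$. Do this so that $\operatorname{Re}t$ increases along $\beta$ and the length of $\beta$ is at most $2|t_b-t_a|$. Let $\mu_a,\mu_b$ be the meridians reached along $\beta$ from one of its interior points.

Suppose that some block of $V_i$ is moved by both $\mu_a$ and $\mu_b$. Lift $\beta$ to $Y_i$ through that block. Both ends of the lift are ramification points. By Lemma 3(c),
$$z(p_b)-z(p_a)=\int_\beta\partial_v\tau\,dt,$$
and therefore
$$\left|\frac{z(p_b)-z(p_a)}{t_b-t_a}-\lambda_i\right|\le2\varepsilon.$$
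The difference quotient does not depend on $i$. By (6), this inequality cannot hold both for a component of $V'$ and for a component of $V''$.

So $\mu_a$ and $\mu_b$ have disjoint supports on the blocks of at least one of $V'$ and $V''$. Their commutator fixes those blocks. By $(*)$, they commute in $\Gamma$.

**Step 3: $\Gamma$ is abelian.** Cut $D$ along the upward vertical rays from the $t_a$. Let $\gamma_a$ be the generator that crosses the $a$-th cut once and crosses no other cut. The arc in Step 2 crosses only cuts with index strictly between $a$ and $b$. Step 2 therefore gives
$$[\rho(\gamma_a),\rho(w\gamma_bw^{-1})]=1\quad\text{for some }w\in\langle\gamma_{a+1},\dots,\gamma_{b-1}\rangle.$$
By induction on $b-a$, the element $\rho(w)$ commutes with $\rho(\gamma_b)$. Hence $\rho(\gamma_a)$ and $\rho(\gamma_b)$ commute.

Thus $\Gamma$ is abelian, and $[G_L,G_L]\le K'\le G$. This holds for every $L$, which gives the lower bound. ∎

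## 8. Consequences and examples

**Corollary 7.** *Let $F\in\mathbb C\{x_1,\dots,x_d,z\}$ be irreducible of order $m$. Suppose that its initial form is not a power of a linear form. After a generic linear change of coordinates, its Weierstrass polynomial in $z$ has Galois group $S_m$ over $\operatorname{Frac}\mathbb C\{x\}$.*

*Proof.* A polynomial expression in the roots that is invariant under local monodromy is a holomorphic germ in $x$. So the Galois group equals the local monodromy group, and Theorem A applies. ∎

**Corollary 8.** *Let $V$ be irreducible with nonlinear tangent cone. For generic $\pi$ and general $x$ near $0$, the $m$ local witness points $V\cap\pi^{-1}(x)$ are in uniform position: subsets of equal size have the same Hilbert function.*

*Proof.* By Theorem A, the ordered $j$-tuples of distinct points in a fibre form a connected covering of $B\setminus\Delta$. On this covering, the evaluation map on polynomials of degree at most $n$ has constant rank outside a proper analytic subset. Only $j\le m$ and $n<m$ need be considered. Take $x$ outside the images of these finitely many subsets. ∎

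**Example 9 (Theorem A is not visible on the tangent cone).** Let $V$ be the image of the generically injective map
$$(u,v)\mapsto(u^4,\ v^4,\ u^2v^2+u^5+v^5).$$
Its multiplicity is $16$, and its tangent cone is the quadric $x_3^2=x_1x_2$. The normalization fails to be an immersion along $uv=0$, so the classical transposition argument does not apply directly. Theorem A gives $G(V)=S_{16}$.

The projection $(x_1,x_2)$ is transversal and is generic for the quadric, yet its group is $(\mathbb Z/4)^2$. In fact, every transversal projection whose first coordinate is $x_1=u^4$ factors through a fourth-power map, and so has imprimitive monodromy. The exceptional projections can therefore form a hypersurface.

**Example 10 (an imprimitive generic group).** Taking $k=2$ and $H=S_2$ in §6 gives the surface
$$z=(x_1x_2)^2\,\sqrt{x_1+x_2}\,\bigl(1+\sqrt{x_1x_2}\bigr).$$
It is irreducible of multiplicity $4$ at $0$. Its generic local monodromy group is dihedral of order $8$.

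**Example 11 (the abelian quotient is needed).** Let $V$ be the product of $\mathbb C^{d-1}$ with the plane curve $(z^2-x^3)((z-x)^2-x^3)=0$. Its two components have different linear tangent cones, and each has group $S_2$. A generic projection is branched only over a hyperplane, so $G(V)$ is cyclic. It is the diagonal subgroup of $S_2\times S_2$, and the upper bound in Theorem C is not attained.
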